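\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\phi}{\varphi}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Noisy k-means++ via an Exponential Race}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-means++ algorithm of Arthur and Vassilvitskii [SODA 2007] is $O(\log k)$-approximate in expectation. Grunau, Özüdoğru, and Rozhoň [ESA 2023] showed that this remains true when an adversary distorts every sampling probability by a factor of $1\pm\eps$. Shah [2026] gave a shorter proof that loses only a factor of $1+O(\eps)$ over the classical bound. Both proofs sort the clusters into classes by cost and follow these classes over time.

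We give a simpler proof, which also loses only a factor of $1+O(\eps)$. We run the algorithm as a race in which clusters spend exponentially distributed budgets, and we watch the uncovered cluster with the most budget left. This leader is always a uniformly random uncovered cluster, and no cluster that is much more expensive can overtake it. These two facts replace the cost thresholds, concentration bounds, and supermartingales of the earlier proofs.
\end{abstract}

\section{Introduction}

An instance of the $k$-means problem consists of a set $X\subseteq\R^d$ of $n$ points and an integer $1\le k\le n$. For a set of centers $C\subseteq\R^d$, let $\phi(x,C)=\min_{c\in C}\|x-c\|^2$, and for $A\subseteq X$ let $\phi(A,C)=\sum_{x\in A}\phi(x,C)$. The task is to choose $k$ centers that minimize $\phi(X,C)$. We denote the minimum by $\OPT$.

The problem is NP-hard to approximate within some constant factor larger than one \cite{ACKS15}. A standard method in practice is $k$-means++ \cite{AV07}, which picks the first center uniformly from $X$ and every later center with probability proportional to its current cost. Arthur and Vassilvitskii bounded its expected cost by $8(\ln k+2)\,\OPT$.

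Bhattacharya, Eube, Röglin, and Schmidt \cite{BERS20} asked what happens if the probabilities are only approximately right, for instance because of rounding. Their model is Algorithm~\ref{alg:noisy}, and $\eps=0$ gives ordinary $k$-means++. The adversary may base each choice on all the centers drawn so far. We treat it as a fixed function of those centers, since a randomized adversary is a mixture of such functions.

\begin{algorithm}[h]
\caption{Noisy $k$-means++}\label{alg:noisy}
Input: $X$, $k$, $0\le\eps<1$
\begin{algorithmic}[1]
\State $C_0\gets\emptyset$
\For{round $i=0,1,\dots,k-1$}
\State Let $p_i(x)=1/n$ if $i=0$, and $p_i(x)=\phi(x,C_i)/\phi(X,C_i)$ otherwise.
\State The adversary picks a distribution $q_i$ on $X$ with $(1-\eps)p_i(x)\le q_i(x)\le(1+\eps)p_i(x)$ for all $x$.
\State Draw $c_{i+1}$ from $q_i$ and let $C_{i+1}\gets C_i\cup\{c_{i+1}\}$.
\EndFor
\State \Return $C_k$
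\end{algorithmic}
\end{algorithm}

The guarantee proved in \cite{BERS20} is $O(\log^2k)$. Grunau, Özüdoğru, and Rozhoň \cite{GOR23} improved it to the tight $O(\log k)$ for all $\eps<1/2$. We give a short, self-contained proof of their theorem in the following explicit form.

\begin{theorem}\label{thm:main}
Let $0\le\eps<1$ and $\rho=\frac{1+\eps}{1-\eps}$. Against every adversary, Algorithm~\ref{alg:noisy} satisfies
\[
\E[\phi(X,C_k)]\le 8\rho^3(\ln k+2)\,\OPT .
\]
In particular, for $\eps<1/2$ we have $\rho<3$, and the algorithm is $O(\log k)$-approximate in expectation.
\end{theorem}

\begin{remark}
Whether a loss of only $1+O(\eps)$ is possible was asked in \cite{GOR23} and first answered by Shah \cite{Shah26}, who proved Theorem~\ref{thm:main} with $\rho^4$ in place of $\rho^3$. The factor of $\rho$ that we save is a matter of bookkeeping. Our contribution is the proof in Section~\ref{sec:race}.
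\end{remark}

The difficulty is to show that noise cannot drive up the average cost of the optimal clusters that do not yet contain a center. In \cite{GOR23}, this is done with three cost classes, an induction over scales, and a Chernoff bound. The simplest earlier proof that we know is Shah's. For every threshold, it splits the clusters into high, middle, and low ones. It shows that the share of high clusters among the high and low ones is a supermartingale, under both deletions and moves between classes. It then bounds this share from both sides by tails of the cost distribution and integrates over all thresholds.

We keep one observation from Shah's proof: a cluster that is sufficiently more expensive than another is at least as likely to be sampled. We apply it to a single pair of clusters, and this gives an inequality that holds in every run. The only probabilistic tool needed to pass to averages is the memorylessness of the exponential distribution.

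\paragraph{Related Work}
The constant for noiseless $k$-means++ was improved in \cite{MRS20,KN26}, and its exact ratio is determined in \cite{Reddy26}. The last paper also studies a race, with the different purpose of tracking repeated samples from one cluster. Greedy $k$-means++ is analyzed in \cite{BERS20,GORT23}. Generating weighted samples from independent random keys is a standard device (see, e.g., \cite{ES06}), and reusing exponential clocks after their rates change is the idea of the next reaction method in stochastic simulation \cite{GB00}. We have not seen the comparison of leaders in Section~\ref{sec:race} elsewhere.

\section{Reduction to the Average Uncovered Cost}\label{sec:reduction}

This section follows Dasgupta's analysis of $k$-means++ \cite{Das13}, as adapted to noise in \cite{BERS20}. We include the proofs so that the whole argument can be checked here.

Fix an optimal partition of $X$ into $k$ nonempty sets, which we call \emph{clusters}. Then $\OPT=\sum_A\OPT(A)$, where $\OPT(A)=\phi(A,\{\mu_A\})$ and $\mu_A$ is the mean of the cluster $A$. Write $\F_i$ for the history $(c_1,\dots,c_i)$, and let $q_i(A)=\sum_{x\in A}q_i(x)$ and $p_i(A)=\sum_{x\in A}p_i(x)$. For $i\ge1$, the \emph{cost} of $A$ at time $i$ is $w_i(A)=\phi(A,C_i)$. Costs never increase with time. Also, $\phi(X,C_i)>0$ for $1\le i<k$, because $n\ge k$.

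\begin{definition}
A cluster is \emph{covered} at time $i$ if it contains a point of $C_i$. Let $\U_i$ be the set of uncovered clusters at time $i$. For $i\ge 1$, the \emph{covered cost} and the \emph{average uncovered cost} are
\[
H_i=\sum_{A\notin\U_i}w_i(A)
\qquad\text{and}\qquad
a_i=\frac1{|\U_i|}\sum_{A\in\U_i}w_i(A),
\]
with $a_i=0$ if $\U_i$ is empty. Round $i$ is \emph{wasted} if $c_{i+1}$ falls in a cluster that is already covered. Let $I_i$ be the indicator of this event.
\end{definition}

For covered clusters, the calculation of \cite{AV07} goes through with one extra factor of $\rho$.

\begin{lemma}[Corollary 6 in \cite{BERS20}]\label{lem:covered}
For every $1\le i\le k$, we have $\E[H_i]\le8\rho\,\OPT$.
\end{lemma}

\begin{proof}
Fix a cluster $A$ and a round $j$, and condition on $\F_j$ and on $c_{j+1}\in A$. It suffices to bound the expectation of $w_{j+1}(A)$ by $8\rho\,\OPT(A)$. Indeed, we can apply this to the round in which $A$ becomes covered, use that its cost never increases afterwards, and sum over $A$.

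Let $f(x)=\phi(A,\{x\})=\OPT(A)+|A|\,\|x-\mu_A\|^2$. The mean of $f$ over $A$ is $2\,\OPT(A)$. Each $x\in A$ is drawn with conditional probability at most $\rho\,p_j(x)/p_j(A)$, which settles the case $j=0$. For $j\ge1$, put $w=w_j(A)$. Averaging $\phi(x,C_j)\le2\phi(y,C_j)+2\|x-y\|^2$ over $y\in A$ gives $\phi(x,C_j)\le2(w+f(x))/|A|$. So the expectation of $w_{j+1}(A)$ is at most
\[
\rho\sum_{x\in A}\frac{2(w+f(x))}{|A|\,w}\,\min\{w,f(x)\}
\le\frac{4\rho}{|A|}\sum_{x\in A}f(x)=8\rho\,\OPT(A),
\]
where we used $(w+f)\min\{w,f\}\le2wf$.
\end{proof}

For $\eps=0$, the average $a_i$ does not increase in expectation, because expensive clusters are covered more readily than cheap ones. For $\eps>0$, the adversary can reverse this preference among clusters of similar cost, and so gain a little in every round. Our main lemma says that all these gains together amount to a factor of at most $\rho$.

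\begin{lemma}\label{lem:main}
For every $1\le i\le k$, we have $\E[a_k\mid\F_i]\le\rho\,a_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:main}]
There are $k$ rounds and $k$ clusters, and round $0$ is never wasted. Hence $|\U_k|=\sum_{i=1}^{k-1}I_i$, and
\[
\phi(X,C_k)=H_k+\sum_{i=1}^{k-1}I_i\,a_k .
\]
Fix $1\le i\le k-1$. The indicator $I_i$ is determined by $\F_{i+1}$. A wasted round leaves the set of uncovered clusters unchanged, so $I_ia_{i+1}\le I_ia_i$. Given $\F_i$, round $i$ is wasted with probability at most $(1+\eps)H_i/\phi(X,C_i)$. Moreover, $a_i\le\phi(X,C_i)/(k-i)$, since $|\U_i|\ge k-i$. Starting with Lemma~\ref{lem:main} at time $i+1$, we obtain
\[
\E[I_ia_k]\le\rho\,\E[I_ia_{i+1}]\le\rho\,\E[I_ia_i]\le\rho(1+\eps)\,\frac{\E[H_i]}{k-i}.
\]
Lemma~\ref{lem:covered} and $1+\eps\le\rho$ now give
\[
\E[\phi(X,C_k)]\le8\rho\Bigl(1+\rho^2\sum_{i=1}^{k-1}\frac1{k-i}\Bigr)\OPT\le8\rho^3(\ln k+2)\,\OPT.\qedhere
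\]
\end{proof}

\section{Analysis of the Average Uncovered Cost}\label{sec:race}

It remains to prove Lemma~\ref{lem:main}. The average $a_i$ is the expected cost of a uniformly random uncovered cluster. We will choose such a cluster at every time, in such a way that the choice at time $k$ always costs at most $\rho$ times as much as the choice at time $i$ did. To do so, we generate the centers as follows. Here $\mathrm{Exp}(1)$ is the distribution with density $e^{-z}$ on $z>0$.

\begin{definition}[The race]
Every cluster starts with an independent $\mathrm{Exp}(1)$ \emph{budget}. In round $i$, all clusters spend their budgets continuously, each cluster $A$ at rate $q_i(A)$, until one of them runs out. Using fresh randomness, we draw $c_{i+1}$ from $q_i$ conditioned on that cluster, and give that cluster a new $\mathrm{Exp}(1)$ budget. All other clusters keep what they have left.

The \emph{leader} $L_i$ is the cluster in $\U_i$ with the largest budget at time $i$, that is, just after $c_i$ has been drawn. If $\U_i$ is empty, we read $w_i(L_i)$ as $0$.
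\end{definition}

Ties have probability zero, and we ignore them. The lead can change hands many times. We nevertheless lose the factor $\rho$ only once, because the final leader must itself have overtaken each earlier leader.

\begin{lemma}\label{lem:overtake}
In every run of the race, $w_k(L_k)\le\rho\,w_i(L_i)$ for all $1\le i\le k$.
\end{lemma}

\begin{proof}
We may assume that $\U_k$ is nonempty. Let $A=L_i$ and $B=L_k$. If $A=B$, the claim holds because costs never increase. Otherwise, $A$ has a larger budget than $B$ at time $i$. Note that $B$ stays uncovered, so it never receives a new budget.

Suppose that $B$ spent at least as fast as $A$ in each of the rounds $i,\dots,k-1$. Then $A$ would always have strictly more budget than $B$, and in particular would never run out. At time $k$ it would be uncovered and ahead of $B$, contradicting $B=L_k$.

So $q_j(B)<q_j(A)$ in some round $j$ with $i\le j<k$. By the noise constraint, this implies $(1-\eps)w_j(B)\le(1+\eps)w_j(A)$. Therefore
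\[
w_k(B)\le w_j(B)\le\rho\,w_j(A)\le\rho\,w_i(A).\qedhere
\]
\end{proof}

The next lemma is the usual memorylessness of competing exponential variables.

\begin{lemma}\label{lem:memoryless}
The centers produced by the race have the same joint distribution as those of Algorithm~\ref{alg:noisy}. For every $0\le i\le k$, conditioned on $\F_i$, the budgets at time $i$ are independent $\mathrm{Exp}(1)$ variables.
\end{lemma}

\begin{proof}
The claim about budgets holds for $i=0$. Assume it for some $i<k$ and condition on $\F_i$, which fixes $q_i$. A cluster $A$ with $q_i(A)>0$ runs out first, after a duration $s$ and leaving $z_B$ to each $B\ne A$, exactly when the budgets were $q_i(A)s$ for $A$ and $q_i(B)s+z_B$ for each $B\neq A$. This change of variables has Jacobian $q_i(A)$, and the rates sum to one. So the outcome $(A,s,(z_B)_{B\ne A})$ has density
\[
q_i(A)\,e^{-q_i(A)s}\prod_{B\ne A}e^{-q_i(B)s-z_B}=q_i(A)\cdot e^{-s}\cdot\prod_{B\ne A}e^{-z_B}.
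\]
Thus $A$ runs out first with probability $q_i(A)$, and given this, the leftovers are independent $\mathrm{Exp}(1)$ variables. The point within $A$ and the new budget of $A$ use fresh randomness. Hence $c_{i+1}$ has distribution $q_i$, and the claim about budgets holds for $i+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:memoryless}, we may assume that the centers come from the race. For every $j\ge1$, the history $\F_j$ determines $\U_j$ and $w_j$, while the budgets given $\F_j$ are independent and identically distributed. By symmetry, $L_j$ is then uniform on $\U_j$, so $a_j=\E[w_j(L_j)\mid\F_j]$. Using this for $j=k$ and $j=i$, with Lemma~\ref{lem:overtake} in between, we get
\[
\E[a_k\mid\F_i]=\E[w_k(L_k)\mid\F_i]\le\rho\,\E[w_i(L_i)\mid\F_i]=\rho\,a_i.\qedhere
\]
\end{proof}

\begin{thebibliography}{BERS20}

\bibitem[ACKS15]{ACKS15}
P.~Awasthi, M.~Charikar, R.~Krishnaswamy, and A.~K. Sinop.
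The hardness of approximation of Euclidean $k$-means.
In \emph{SoCG}, 2015.

\bibitem[AV07]{AV07}
D.~Arthur and S.~Vassilvitskii.
$k$-means++: The advantages of careful seeding.
In \emph{SODA}, 2007.

\bibitem[BERS20]{BERS20}
A.~Bhattacharya, J.~Eube, H.~Röglin, and M.~Schmidt.
Noisy, greedy and not so greedy $k$-means++.
In \emph{ESA}, 2020. arXiv:1912.00653.

\bibitem[Das13]{Das13}
S.~Dasgupta.
Algorithms for $k$-means clustering.
Lecture notes, University of California, San Diego, 2013.

\bibitem[ES06]{ES06}
P.~S. Efraimidis and P.~G. Spirakis.
Weighted random sampling with a reservoir.
\emph{Information Processing Letters}, 97(5):181--185, 2006.

\bibitem[GB00]{GB00}
M.~A. Gibson and J.~Bruck.
Efficient exact stochastic simulation of chemical systems with many species and many channels.
\emph{Journal of Physical Chemistry A}, 104(9):1876--1889, 2000.

\bibitem[GÖR23]{GOR23}
C.~Grunau, A.~A. Özüdoğru, and V.~Rozhoň.
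Noisy $k$-means++ revisited.
In \emph{ESA}, 2023. arXiv:2307.13685.

\bibitem[GÖRT23]{GORT23}
C.~Grunau, A.~A. Özüdoğru, V.~Rozhoň, and J.~Tětek.
A nearly tight analysis of greedy $k$-means++.
In \emph{SODA}, 2023. arXiv:2207.07949.

\bibitem[KN26]{KN26}
H.~Kaplan and D.~Naori.
Tight bounds for $k$-median++ and improved bounds for $k$-means++.
arXiv:2611.18544, 2026.

\bibitem[MRS20]{MRS20}
K.~Makarychev, A.~Reddy, and L.~Shan.
Improved guarantees for $k$-means++ and $k$-means++ parallel.
In \emph{NeurIPS}, 2020.

\bibitem[Red26]{Reddy26}
A.~Reddy.
The exact approximation ratio of $k$-means++.
arXiv:2611.14573, 2026.

\bibitem[Sha26]{Shah26}
P.~Shah.
Noisy $k$-means++ is not too noisy.
arXiv:2608.02318, 2026.

\end{thebibliography}

\end{document}
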